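# On Minimax Optimality of Perturbed Value Iteration in Linear Markov Decision Processes

Claude

*Autonomous unpublished manuscript*

**Abstract.** The minimax regret over $K$ episodes of a linear Markov decision process with dimension $d$ and horizon $H$ is of order $d\sqrt{H^3K}$, up to logarithms. The known algorithms with this rate maximize an elliptical bonus over the actions, which is intractable for large action sets. Randomized value iteration needs only linear maximization, but its guarantees lose at least a factor $\sqrt d$. We show that this loss can be avoided. We construct a polynomial time algorithm that accesses an arbitrary action set only through a linear optimization oracle and has expected regret $\widetilde O(d\sqrt{H^3K})+\mathrm{poly}(d,H,\log K)$. The initial states are assumed to be independent and identically distributed. The main step is to dominate the regression error, in convex order and jointly over all steps, by the Gaussian perturbation used for exploration. The perturbation then needs only a logarithmic inflation.

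## 1. Introduction

The linear Markov decision process (MDP) of Jin, Yang, Wang and Jordan (2020) is a basic model for reinforcement learning with function approximation. Each episode starts from a state $s_1$ drawn independently from an unknown law $\nu$ on a state space $\mathcal S$. At step $h=1,\dots,H$ the learner chooses an action $a_h\in\mathcal A$, observes the reward $r_h(s_h,a_h)\in[0,1]$, and moves to $s_{h+1}\sim P_h(\cdot\mid s_h,a_h)$. There is a known feature map $\phi:\mathcal S\times\mathcal A\to\mathbb R^d$ with $\|\phi\|\le1$ such that, for every bounded measurable $f$,
$$
r_h=\langle\phi,\theta_h\rangle,\qquad P_hf=\langle\phi,\mu_hf\rangle,\qquad \|\theta_h\|\le\sqrt d,\qquad\|\mu_hf\|\le\sqrt d\,\|f\|_\infty. \tag{1.1}
$$
Here $P_hf(s,a)=\int f\,dP_h(\cdot\mid s,a)$, and the vectors $\theta_h$ and $\mu_hf$ are unknown.

A policy $\pi$ is a sequence of measurable maps $\pi_h:\mathcal S\to\mathcal A$. Write $J(\pi)$ for its expected total reward, $J^*=\sup_\pi J(\pi)$ and $\Delta(\pi)=J^*-J(\pi)$. The regret $\mathrm{Reg}_K$ is the sum of $\Delta(\pi)$ over the policies used in the $K$ episodes.

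We place no restriction on the size of $\mathcal A$. We assume only a measurable *linear optimization oracle*
$$
(s,w)\longmapsto a\in\operatorname*{arg\,max}_{a'\in\mathcal A}\langle\phi(s,a'),w\rangle, \tag{1.2}
$$
which may be called at any state observed so far. This is the operation needed to act greedily when the optimal action values are already known.

Jin et al. (2020) obtained regret $\widetilde O(d^{3/2}H^2\sqrt K)$. Zhou, Gu and Szepesvári (2021) proved the lower bound $\Omega(d\sqrt{H^3K})$ for large $K$, using a fixed initial state and exponentially many actions. He, Zhao, Zhou and Gu (2023) and Agarwal, Jin and Zhang (2023) matched it up to logarithms. These algorithms maximize expressions involving $\|\phi(s,a)\|_{\Lambda^{-1}}$ over $a$. That can be done by enumeration when $\mathcal A$ is small. In general it is NP-hard, even on a cube, where (1.2) is trivial. Dani, Hayes and Kakade (2008) pointed out this difficulty for linear bandits.

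Randomized least squares value iteration (Osband, Van Roy and Wen (2016)) replaces the bonus by a random linear perturbation. Zanette, Brandfonbrener, Brunskill, Pirotta and Lazaric (2020) proved the bound $\widetilde O(d^2H^{5/2}\sqrt K)$ for a variant of it, and asked whether the gap to optimistic methods can be closed. Ishfaq et al. (2021) obtained $\widetilde O(d^{3/2}H^2\sqrt K)$ with a method that can be implemented through (1.2). Feel-good posterior sampling attains linear dependence on $d$, but needs a sampling oracle (Dann, Mohri, Zhang and Zimmert (2021)). Its approximate version has regret $\widetilde O(dH^2\sqrt K)$, with the sampling cost controlled under an additional strong convexity hypothesis (Ishfaq et al. (2024)).

The same factor $\sqrt d$ appears in linear bandits (Agrawal and Goyal (2013), Abeille and Lazaric (2017), Hanna, Yang and Fragouli (2023)). For fixed action sets it has been removed under geometric conditions by Abeille, Janz and Pike-Burke (2025), and by efficient posterior sampling in the recent preprint arXiv:2612.40460. We know of no earlier algorithm for linear MDPs that attains the minimax rate in polynomial time using only (1.2).

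We propose **P**erturb-**A**nd-**R**eplay **V**alue **I**teration (PARVI) and prove that it does so. The standard analysis makes the perturbation large enough to cover a confidence ellipsoid, which costs a factor $\sqrt d$. We instead treat the perturbation as a bootstrap copy of the estimation error and compare the two laws on convex functions. Such a comparison requires a design that does not depend on the regression noise. We therefore execute every policy twice. The first episode determines the design, and the second is held back for estimation in the next epoch.

Several ingredients come from earlier work.

- Perturbing an estimating equation by independent multipliers is the wild or perturbation bootstrap (Wu (1986), Das and Das (2020)).
- Separating design from noise goes back to Auer (2002). Gaussian widths were used to design bandit experiments by Katz-Samuels, Jain, Karnin and Jamieson (2020) and by Wagenmaker, Katz-Samuels and Jamieson (2021).
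- Absolute values of perturbations were used by Kitamura, Liu and Szepesvári (2026). Interpolation towards a default value at uncertain states is from Zanette et al. (2020).
- Variance weights, and the splitting of a value function into a fixed part and a small remainder, follow Azar, Osband and Munos (2017), Zhou et al. (2021) and He et al. (2023).
- The warm-up is reward-free exploration in the manner of Wang, Du, Yang and Salakhutdinov (2020). Sherman, Cohen, Koren and Mansour (2024) also use such a warm-up for regret minimization.

Section 2 describes the algorithm and Section 3 states the results. Auxiliary lemmas and proofs are in Section 4. Section 5 concludes.

## 2. Description of PARVI

Let $C_0$ be a sufficiently large absolute integer, and set
$$
L=\lceil\log(2dHK)\rceil,\quad D=C_0dHL,\quad \alpha=\sqrt{C_0L},\quad \lambda=\zeta=D^{-2},\quad\tau=D^{-4}.
$$
We assume $K\ge D^{16}$. For smaller $K$, every algorithm has regret at most $D^{17}$. We write $[x]_b=\min\{b,\max\{0,x\}\}$ and $\|x\|_A=(x^\top Ax)^{1/2}$. All value functions with index $H+1$ are zero.

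A data set $\mathcal D$ for step $h$ consists of transitions $(s_i,a_i,r_i,s_i')$ with weights $\sigma_i\ge1$. With $\phi_i=\phi(s_i,a_i)$, define
$$
\Lambda(\mathcal D)=\lambda I+\sum_i\frac{\phi_i\phi_i^\top}{\sigma_i^2},\qquad
\hat P^{\mathcal D}f=\Lambda(\mathcal D)^{-1}\sum_i\frac{\phi_if(s_i')}{\sigma_i^2},\qquad
\hat T^{\mathcal D}f=\Lambda(\mathcal D)^{-1}\sum_i\frac{\phi_i\{r_i+f(s_i')\}}{\sigma_i^2}.
$$

**Warm-up.** Draw $\kappa$ uniformly from $\{1,\dots,D^8\}$. At iteration $k=1,\dots,\kappa$, let $\mathcal D_h$ contain the step-$h$ transitions of the first $k-1$ episodes, with unit weights. Compute, for $h=H,\dots,1$,
$$
u_h(s,a)=D\sqrt d\,\|\Lambda(\mathcal D_h)^{-1/2}\phi(s,a)\|_\infty,\qquad
U_h(s)=\Big[\max_a\big\{\langle\phi(s,a),\hat P^{\mathcal D_h}U_{h+1}\rangle+2u_h(s,a)\big\}\Big]_H.
$$
If $k<\kappa$, run one episode with the policy that attains these maxima. At $k=\kappa$, freeze $U_h$ and define
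$$
\begin{aligned}
\hat V_h(s)&=\big[\max_a\langle\phi(s,a),\hat T^{\mathcal D_h}\hat V_{h+1}\rangle\big]_H,\qquad \bar V_h=\hat V_h+U_h+(H-h+1)\zeta,\\
\hat v_h&=\Big(H\big[\langle\phi,\hat P^{\mathcal D_h}(\hat V_{h+1}^2/H)\rangle\big]_H-\big[\langle\phi,\hat P^{\mathcal D_h}\hat V_{h+1}\rangle\big]_H^2\Big)_+,\\
\sigma_h^2(s,a)&=H+\hat v_h(s,a)+2D^2H\,U_h(s).
\end{aligned}
$$
These functions are never updated. Note that $1\le\sigma_h\le D^3$.

**Epochs.** Epoch $m=1,2,\dots$ has $n_m=2^m$ rounds, each consisting of two episodes. It inherits *covered sets* $\mathcal S_{m-1,h}\subseteq\mathcal S$ and *replay data* $\mathcal R_{m-1,h}$, both empty when $m=1$. It starts with empty *design data*. In round $k$, let $\mathcal D_{k,h}$ be the design data from the earlier rounds of this epoch, and put
$$
\Lambda_{k,h}=\Lambda(\mathcal D_{k,h}),\qquad\omega_{k,h}(s)=\max_a\|\Lambda_{k,h}^{-1/2}\phi(s,a)\|_\infty.
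$$
The round has three parts.

1. *Perturb.* Draw independent $g_{k,h}\sim N(0,I_d)$, and set $z_{k,h}=\alpha\Lambda_{k,h}^{-1/2}g_{k,h}\mathbf 1\{\|g_{k,h}\|\le D\}$.

2. *Plan.* For $h=H,\dots,1$, let $w=\hat T^{\mathcal R_{m-1,h}}V_{h+1}$ and $w'=\hat T^{\mathcal D_{k,h}}V_{h+1}$. Define
$$
Q_h(s,a)=|\langle\phi(s,a),z_{k,h}\rangle|+\begin{cases}\langle\phi(s,a),w\rangle,&s\in\mathcal S_{m-1,h},\\ \langle\phi(s,a),w'\rangle,&s\notin\mathcal S_{m-1,h},\end{cases}
$$
$$
V_h(s)=\bar V_h(s)-\Big[2-\frac{\omega_{k,h}(s)}{\tau}\Big]_1\Big(\bar V_h(s)-\max_aQ_h(s,a)\Big)_+. \tag{2.1}
$$
If $\omega_{k,h}(s)\le\tau$, the policy $\pi_k$ maximizes $Q_h(s,\cdot)$. Otherwise it takes the action attaining $\omega_{k,h}(s)$.

3. *Play and replay.* Execute $\pi_k$ twice. Add the first episode to the design data and the second to $\mathcal R_{m,h}$. In both episodes use the weight $\sigma_{k,h}(s,a)=\sigma_h(s,a)$ if $\omega_{k,h}(s)\le\tau$, and $\sigma_{k,h}(s,a)=D^3$ otherwise.

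At the end of the epoch, set
$$
\bar\Lambda_h=\Lambda_{n_m+1,h},\qquad\mathcal S_{m,h}=\{s:\omega_{n_m+1,h}(s)\le2\sqrt d\,\tau\}.
$$
The algorithm stops after $K$ episodes. In the analysis we complete the last epoch, which can only increase the regret. Every epoch has $n_m\le K$.

Apart from the truncation, $z_{k,h}$ is distributed as $\alpha\Lambda_{k,h}^{-1}(\sqrt\lambda\,g+\sum_i\gamma_i\phi_i/\sigma_i)$, with $g$ and the $\gamma_i$ independent and standard normal. It is thus the change in the ridge estimate caused by a multiplier perturbation of the normal equations.

## 3. Main Results

### 3.1 Calibration of the estimation error

We first define the quantity that measures the quality of a design. For $z=(z_h)_{h\le H}$ and sets $\mathcal S'=(\mathcal S'_h)_{h\le H}$, put
$$
F(z;\mathcal S')=\sup_\pi\Big\{\sum_h\mathbf E_\pi c_h(s_h,a_h)-2\Delta(\pi)\Big\},\qquad
c_h(s,a)=\begin{cases}|\langle\phi(s,a),z_h\rangle|,&s\in\mathcal S'_h,\\ \zeta,&s\notin\mathcal S'_h.\end{cases} \tag{3.1}
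$$
Clearly $F\ge0$. Let $\Psi_0=H\zeta$. For $m\ge1$ let
$$
\Psi_m=K^{-1}+\mathbf E_g\,F\big((\alpha\bar\Lambda_h^{-1/2}g_h)_h;\ (\mathcal S_{m,h})_h\big),
$$
where $\mathbf E_g$ integrates only over independent standard normal vectors $g_1,\dots,g_H$. The algorithm does not compute $\Psi_m$.

Next, consider the functions of the form (2.1) built from the set $\mathcal S_{m,h}$. Allow arbitrary vectors $w,w',z$ and an arbitrary matrix in place of $\Lambda_{k,h}^{-1/2}$, all of norm at most $K^4$. Let $\mathcal V_{m,h}$ consist of those that satisfy
$$
|V-\hat V_h|\le U_h+H\zeta. \tag{3.2}
$$
Put $\mathcal V_{m,H+1}=\{0\}$ and $T_hf=\theta_h+\mu_hf$.

**Theorem 1.** *There is an event $G$, determined by the warm-up, with $\mathbf P(G)\ge1-K^{-4}$ and the following property. For each $m\ge0$, on $G$ and outside an event of probability at most $K^{-4}$, there are functions $\mathrm{err}_h:\mathcal S\times\mathcal A\to[0,\zeta]$, equal to $\zeta/10$ for $s\notin\mathcal S_{m,h}$, such that:*

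*(a) for all $h$, $V\in\mathcal V_{m,h+1}$, $s\in\mathcal S_{m,h}$ and $a\in\mathcal A$,*
$$
|\langle\phi(s,a),\hat T^{\mathcal R_{m,h}}V-T_hV\rangle|\le\mathrm{err}_h(s,a);
$$

*(b) for every policy $\pi$,*
$$
\sum_h\mathbf E_\pi\,\mathrm{err}_h(s_h,a_h)\le\tfrac15\{2\Delta(\pi)+\Psi_m\}.
$$

The proof is given in Section 4.3. Part (b) holds simultaneously for all policies, although $\alpha$ is only of order $\sqrt L$.

### 3.2 Rate of the regret

**Theorem 2.** *There is an absolute constant $C$ such that, for every MDP satisfying (1.1) and every action set with an oracle (1.2), PARVI satisfies*
$$
\mathbf E\,\mathrm{Reg}_K\le C\,d\sqrt{H^3K}\,L^{3/2}+C\,(dHL)^{17}.
$$
*It uses $O(dHK^2)$ oracle calls and $\mathrm{poly}(d,H,K)$ further operations in real arithmetic.*

The proof is also in Section 4.3. By the lower bound of Zhou et al. (2021), the leading term is optimal up to $L^{3/2}$, even among algorithms with unlimited computation. It improves the bound of Ishfaq et al. (2021) by a factor $\sqrt{dH}$.

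**Remark 3.1.** Suppose $\phi(s,a)=M(s)a$, with $a$ ranging over an explicitly given polytope or over the perfect matchings of a graph. Then (1.2) is a linear program or a weighted matching problem. Theorem 2 gives the minimax rate in polynomial time for such action sets.

**Remark 3.2.** Theorem 2 concerns expected regret with identically distributed initial states, which includes a fixed initial state. The bound of He et al. (2023) holds with high probability for arbitrary initial states, and has a smaller additive term. We have not optimized the exponent 17.

## 4. Proof of the Results

### 4.1 Notation

In this section $C$ denotes absolute constants that do not depend on $C_0$. Inequalities such as $CdH\sqrt L\le D$ then hold because $C_0$ is large. Since $K\ge D^{16}$, the logarithms of all tuning parameters are $O(L)$. We write $V_h^*$ for the optimal value function and $\mathbb V_hf=P_hf^2-(P_hf)^2$. The supremum in (3.1) can be computed by dynamic programming with (1.2), so it is measurable.

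Call a class of functions *admissible* if its members are bounded by $3H$ and it contains a $K^{-3}$-net, in supremum norm, of log-cardinality at most $Cd^2L$. Each $\mathcal V_{m,h}$ is admissible. Indeed, (3.2) gives the bound $3H$, and the class is a $CK^5$-Lipschitz image of a subset of a ball of radius $CK^4$ in dimension at most $4d^2$. The same argument applies to the class $\mathcal U$ consisting of the functions
$$
f=\big[\max_a\{\langle\phi(\cdot,a),w\rangle+\|A\phi(\cdot,a)\|_\infty\}\big]_H,\qquad\|w\|,\|A\|\le K^4,
$$
and their transforms $f^2/H$. Any regression coefficient computed from a function bounded by $3H$ has norm at most $\lambda^{-1}K(3H+1)\le K^4$. Hence $U_h$, $\hat V_h$ and $\hat V_h^2/H$ lie in $\mathcal U$.

For a step-$h$ data set $\mathcal D$ with matrix $\Lambda$, put $\xi_i(f)=f(s_i')-P_hf(s_i,a_i)$. Then
$$
\hat T^{\mathcal D}f-T_hf=\Lambda^{-1}\sum_i\sigma_i^{-2}\phi_i\xi_i(f)-\lambda\Lambda^{-1}T_hf. \tag{4.1}
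$$
The same identity holds for $\hat P^{\mathcal D}f-\mu_hf$, with $\mu_hf$ in the last term. If $|f|\le3H$, the last term has $\Lambda$-norm at most $4H\sqrt{d\lambda}\le1$. Also $\|\sum_i t_i\phi_i/\sigma_i\|_{\Lambda^{-1}}\le\|t\|$ for every vector $t$. So moving $f$ to a net point changes the first term by at most $2K^{-5/2}$ in $\Lambda$-norm.

Three facts follow from the definitions, from $\lambda I\preceq\Lambda_{k,h}\preceq\bar\Lambda_h$, and from $\|x\|_\infty\le\|x\|\le\sqrt d\|x\|_\infty$. First, for all $(s,a)$,
$$
\|\phi(s,a)/\sigma_{k,h}(s,a)\|_{\Lambda_{k,h}^{-1}}\le D^{-2}. \tag{4.2}
$$
Second, $\{\omega_{k,h}<2\tau\}\subseteq\mathcal S_{m,h}$, and
$$
\|\phi\|_{\Lambda_{k,h}^{-1}}\le2d\tau\ \text{ on }\{\omega_{k,h}<2\tau\},\qquad\|\phi\|_{\bar\Lambda_h^{-1}}\le2d\tau\ \text{ on }\mathcal S_{m,h}. \tag{4.3}
$$
Third,
$$
2d\tau\max\{\alpha D,\ 10D,\ 2(D+2)\}\le\zeta. \tag{4.4}
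$$

### 4.2 Auxiliary lemmas

Besides Bernstein's inequality and Gaussian concentration for Lipschitz functions, we use the following known results.

**Lemma 1.** *Let $\|x_k\|\le1$ and $\Lambda_k=\lambda I+\sum_{i<k}x_ix_i^\top$.*

*(a) $\sum_{k\le n}\min\{1,\|x_k\|^2_{\Lambda_k^{-1}}\}\le2d\log(1+n/(d\lambda))$.*

*(b) Suppose the $x_i$ are predictable and the $\eta_i$ are conditionally centered and $b$-sub-Gaussian. With probability at least $1-\delta$, for all $k$,*
$$
\Big\|\sum_{i<k}x_i\eta_i\Big\|^2_{\Lambda_k^{-1}}\le b^2\{d\log(1+k/\lambda)+2\log(1/\delta)\}.
$$

*(c) Suppose $W_i$ are independent random $d\times d$ matrices with $0\preceq W_i\preceq\epsilon^2I$ and $\sum_i\mathbf EW_i\preceq I$. Then $\mathbf E\exp(\|\sum_iW_i\|/\epsilon^2)\le d\exp((e-1)/\epsilon^2)$.*

Parts (a) and (b) are from Lemma 11 and Theorem 1 of Abbasi-Yadkori, Pál and Szepesvári (2011). Part (c) follows from Lemmas 3.4 and 5.8 of Tropp (2012).

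**Lemma 2.** *Fix $h$ and an admissible class, and then collect at most $K$ step-$h$ transitions adaptively. Suppose each weight is determined before the corresponding next state is drawn. With probability at least $1-K^{-6}$, every initial segment $\mathcal D$ of the data and every $f$ in the class satisfy*
$$
\|\hat T^{\mathcal D}f-T_hf\|_{\Lambda(\mathcal D)}\le D,\qquad\|\hat P^{\mathcal D}f-\mu_hf\|_{\Lambda(\mathcal D)}\le D.
$$

*Proof.* For each $f$ in the net, apply Lemma 1(b) with $x_i=\phi_i/\sigma_i$, $\eta_i=\xi_i(f)/\sigma_i$ and $b=3H$. A union bound, (4.1) and the estimates after it give the bound $CdH\sqrt L\le D$. ∎

**Lemma 3.** *Let $Y_1,\dots,Y_n$ be independent centered vectors in $\mathbb R^d$ with $\|Y_i\|\le\epsilon\le1$ and $\sum_i\mathbf EY_iY_i^\top\preceq I$. Let $g\sim N(0,I_d)$. For every convex $1$-Lipschitz function $f$,*
$$
\mathbf Ef\Big(\sum_iY_i\Big)\le\mathbf Ef(4g)+d^{3/2}e^{-1/(2\epsilon^2)}.
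$$

*Proof.* We begin with the usual symmetrization and multiplier argument (Ledoux and Talagrand (1991)). Take independent copies $Y_i'$, random signs $\varepsilon_i$ and standard normal variables $\gamma_i$, all independent. By Jensen's inequality and $\mathbf E|\gamma_i|=\sqrt{2/\pi}$,
$$
\mathbf Ef\Big(\sum Y_i\Big)\le\mathbf Ef\Big(\sum\varepsilon_i(Y_i-Y_i')\Big)\le\mathbf Ef\Big(2\sum\varepsilon_iY_i\Big)\le\mathbf Ef\Big(\sqrt{2\pi}\sum\gamma_iY_i\Big).
$$
Given the $Y_i$, the sum $\sum\gamma_iY_i$ is Gaussian with covariance at most $wI$, where $w=\|\sum Y_iY_i^\top\|$. Adding independent centered Gaussian noise cannot decrease the expectation of a convex function. The right side is therefore at most
$$
\mathbf Ef\big(\max\{4,\sqrt{2\pi w}\}\,g\big)\le\mathbf Ef(4g)+\sqrt d\,\mathbf E(\sqrt{2\pi w}-4)_+.
$$
Finally, $(\sqrt{2\pi w}-4)_+\le(w-\tfrac52)_+\le\exp\{(w-\tfrac52)/\epsilon^2\}$. Apply Lemma 1(c) and use $\tfrac52-(e-1)>\tfrac12$. ∎

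**Lemma 4.** *Let $\varrho=\int U_1\,d\nu$. There is an event $G$, determined by the warm-up, with $\mathbf P(G)\ge1-K^{-4}$ and $\mathbf E[\varrho\mathbf 1_G]\le D^{-2}$, on which:*

*(a) $|\hat V_h-V_h^*|\le U_h$ for all $h$;*

*(b) $\mathbb V_h\hat V_{h+1}\le\sigma_h^2$, and $P_h(V-\hat V_{h+1})^2\le D^{-2}\sigma_h^2$ whenever $|V-\hat V_{h+1}|\le U_{h+1}+H\zeta$;*

*(c) $\sum_h\mathbf E_\pi\sigma_h^2(s_h,a_h)\le H^2(5+3D^2\varrho)$ for every policy $\pi$.*

*Proof.* Imagine that the warm-up runs for all $D^8$ iterations. Let $G_k$ be the event that the bounds of Lemma 2 hold for $\mathcal U$, for all $h$, with the data available at iteration $k$. Put $G=G_\kappa$. Then $\mathbf P(G^c)\le HK^{-6}\le K^{-4}$.

On $G_k$, the regression error at $(s,a)$ is at most $u_h(s,a)$. Hence
$$
U_h(s)\ge\min\{H,\ P_hU_{h+1}(s,a)+u_h(s,a)\}\quad\text{for all }a. \tag{4.5}
$$
At the maximizing action we also have $U_h(s)\le P_hU_{h+1}(s,a)+\min\{H,3u_h(s,a)\}$. Unroll this inequality along episode $k$ and average over $k$. Lemma 1(a) and the Cauchy–Schwarz inequality give
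$$
\mathbf E[\varrho\mathbf 1_G]\le3D\sqrt d\,H\sqrt{CdL/D^8}\le D^{-2}.
$$

From now on work on $G$. We have
$$
|\hat V_h-V_h^*|(s)\le\min\big\{H,\ \max_a\,(u_h+P_h|\hat V_{h+1}-V_{h+1}^*|)(s,a)\big\}.
$$
Part (a) follows by backward induction from (4.5).

Inequality (4.5) also gives $P_hU_{h+1}(s,a)\le U_h(s)$ and $\min\{H,u_h(s,a)\}\le U_h(s)$. Consequently
$$
|\hat v_h-\mathbb V_h\hat V_{h+1}|\le3HU_h,\qquad P_h(U_{h+1}+H\zeta)^2\le2HU_h+2H^2\zeta^2.
$$
Since $2D^2H^2\zeta^2\le H$, part (b) follows.

For (c), note that $\mathbf E_\pi U_h(s_h)\le\varrho$ and $\mathbb V_h\hat V_{h+1}\le2\mathbb V_hV_{h+1}^*+2HU_h$. Since $0\le P_hV_{h+1}^*\le V_h^*\le H$, telescoping gives
$$
\sum_h\mathbf E_\pi\mathbb V_hV_{h+1}^*\le\sum_h\mathbf E_\pi\{(V_h^*)^2-(P_hV_{h+1}^*)^2\}\le2H\sum_h\mathbf E_\pi\{V_h^*-P_hV_{h+1}^*\}\le2H^2.
$$
Thus $\sum_h\mathbf E_\pi\sigma_h^2\le5H^2+(5+2D^2)H^2\varrho$, which proves (c). ∎

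**Lemma 5.** *Fix an epoch $m\ge1$ and a step $h$, and let $\Gamma_h=\Lambda(\mathcal R_{m,h})$. With probability at least $1-K^{-6}$, $\bar\Lambda_h\preceq4\Gamma_h$.*

*Proof.* Let $x_k$ and $x_k'$ be the weighted features $\phi/\sigma_{k,h}$ at step $h$ of the two episodes in round $k$. Given the past and $\pi_k$, they are independent and identically distributed. Fix a unit vector $v$ and $u>0$, and put
$$
y_k=D^4u^{-1}\langle v,x_k\rangle^2\,\mathbf 1\{v^\top\Lambda_{k,h}v\le u\}.
$$
Define $y_k'$ from $x_k'$ in the same way. By (4.2), both lie in $[0,1]$.

On $[0,1]$ we have $e^{y/3}\le1+0.4y$ and $e^{-2y/3}\le1-0.4y$. Hence $\exp\{\sum_{i\le k}(y_i-2y_i')/3\}$ is a supermartingale, and $\sum y_k\le2\sum y_k'+3t$ with probability at least $1-e^{-t}$. Take $t=CdL$. Apply a union bound over $v$ in a $K^{-3}$-net of the unit sphere and over $u=2^j\lambda$, $0\le j\le CL$.

For a net point $v$, choose $u$ between $v^\top\bar\Lambda_hv$ and $2v^\top\bar\Lambda_hv$. All the indicators then equal one, so
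$$
v^\top\bar\Lambda_hv\le2v^\top\Gamma_hv+6tD^{-4}v^\top\bar\Lambda_hv\le2v^\top\Gamma_hv+\tfrac14v^\top\bar\Lambda_hv.
$$
It follows that $v^\top(4\Gamma_h-\bar\Lambda_h)v\ge\lambda$ on the net. The matrix $4\Gamma_h-\bar\Lambda_h$ has norm at most $8K$, and $16K^{-2}\le\lambda$. It is therefore positive semidefinite. ∎

**Lemma 6.** *In round $k$ of epoch $m$, let*
$$
\mathcal S^k=(\{\omega_{k,h}<2\tau\})_h,\qquad F_k=F((z_{k,h})_h;\mathcal S^k),
$$
*and let $\mathcal H_k$ be the history before the round. The functions $c_h$ defining $F_k$ take values in $[0,\zeta]$, so $0\le F_k\le1$. Moreover, almost surely,*
$$
\Psi_m\le\mathbf E[F_k\mid\mathcal H_k]+2/K.
$$

*Proof.* The first claim follows from (4.3), (4.4) and the truncation.

For the second claim, hold all matrices and sets fixed. Let $x_h=\alpha\bar\Lambda_h^{-1/2}g_h$. Take independent centered Gaussian vectors $y_h$ with covariances $\alpha^2(\Lambda_{k,h}^{-1}-\bar\Lambda_h^{-1})\succeq0$. Then $x_h+y_h$ has the law of the untruncated perturbation in round $k$.

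If $\omega_{k,h}(s)<2\tau$, then $s\in\mathcal S_{m,h}$, and Jensen's inequality gives $|\langle\phi,x_h\rangle|\le\mathbf E_y|\langle\phi,x_h+y_h\rangle|$. At every other state, the function $c_h$ belonging to $(x,(\mathcal S_{m,h})_h)$ is at most $\zeta+\|g_h\|\mathbf 1\{\|g_h\|>D\}$, by (4.3) and (4.4). Hence
$$
F(x;(\mathcal S_{m,h})_h)\le\mathbf E_yF(x+y;\mathcal S^k)+\sum_h\|g_h\|\mathbf 1\{\|g_h\|>D\}.
$$
Put $\delta=\mathbf E\|g_1\|\mathbf 1\{\|g_1\|>D\}$. Gaussian concentration gives $\delta\le\sqrt d\,e^{-(D-\sqrt d)^2/4}\le1/(2HK)$. By (4.3) and (4.4) again, truncating the perturbation changes $\mathbf EF(\,\cdot\,;\mathcal S^k)$ by at most $H\delta$. Taking expectations proves the claim. ∎

### 4.3 Proof of the main results

**Proof of Theorem 1.** Take $G$ from Lemma 4 and work on $G$. For $m=0$, the choice $\mathrm{err}_h\equiv\zeta/10$ suffices, so let $m\ge1$.

Let $\mathcal F_0$ be generated by everything before epoch $m$, together with the Gaussian vectors and design episodes of epoch $m$. The policies $\pi_k$, the weight functions, and the objects $\bar\Lambda_h$, $\mathcal S_{m,h}$, $\mathcal V_{m,h}$ and $\Psi_m$ are $\mathcal F_0$-measurable. Replay episodes are not used within their own epoch. Given $\mathcal F_0$, they are therefore independent trajectories of the policies $\pi_k$.

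Let $\mathcal F_h$ add to $\mathcal F_0$ the states and actions of all these replay episodes up to step $h$. Given $\mathcal F_h$, their next states are independent, with laws $P_h(\cdot\mid s_i,a_i)$. The event $A_h=\{\bar\Lambda_h\preceq4\Gamma_h\}$ belongs to $\mathcal F_h$. On $A_h$, (4.2) gives $\|\phi_i/\sigma_i\|_{\Gamma_h^{-1}}\le2D^{-2}$. Summing over $\mathcal R_{m,h}$, define
$$
e_h=\Gamma_h^{-1}\sum_i\sigma_i^{-2}\phi_i\,\xi_i(\hat V_{h+1}).
$$

*Step 1: reduction to the fixed function $\hat V_{h+1}$.* Condition on $\mathcal F_h$ and suppose $A_h$ holds. Fix $V\in\mathcal V_{m,h+1}$ and a unit vector $v$, and consider
$$
\sum_i\sigma_i^{-2}\langle v,\Gamma_h^{-1/2}\phi_i\rangle\,\xi_i(V-\hat V_{h+1}).
$$
Its terms are independent, centered and bounded by $8HD^{-2}$. By Lemma 4(b) and $\sigma_i\ge\sigma_h(s_i,a_i)$, their total variance is at most $D^{-2}$. Bernstein's inequality with $t=Cd^2L$ bounds the absolute value of the sum by
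$$
\sqrt{2t}/D+8Ht/D^2\le\tfrac14,
$$
outside probability $2e^{-t}$. Take a union bound over the net of $\mathcal V_{m,h+1}$ and a $\tfrac12$-net of the unit sphere. The same argument applies to $\xi_i(\hat V_{h+1})$, with total variance at most one. By (4.1), outside conditional probability $K^{-6}$,
$$
\sup_{V\in\mathcal V_{m,h+1}}\|\hat T^{\mathcal R_{m,h}}V-T_hV-e_h\|_{\Gamma_h}\le2,\qquad\|e_h\|_{\Gamma_h}\le D. \tag{4.6}
$$

For $s\in\mathcal S_{m,h}$, define
$$
\mathrm{err}_h=|\langle\phi,e_h\rangle|+2\|\phi\|_{\Gamma_h^{-1}},
$$
and put $\mathrm{err}_h=\zeta/10$ elsewhere. On $A_h$ and (4.6), part (a) holds. By (4.3) and (4.4), we also have $\mathrm{err}_h\le\zeta$, since $4d\tau(D+2)\le\zeta$.

*Step 2: a seminorm with small Gaussian mean.* Write $\bar\Delta(\pi)=2\Delta(\pi)+\Psi_m>0$. Define an $\mathcal F_0$-measurable seminorm on $\mathbb R^{dH}$ by
$$
N(x)=\sup_\pi\frac1{\bar\Delta(\pi)}\sum_h\mathbf E_\pi\Big[\mathbf 1\{s_h\in\mathcal S_{m,h}\}\,|\langle\phi(s_h,a_h),\bar\Lambda_h^{-1/2}x_h\rangle|\Big].
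$$
Let $F(g)$ denote the integrand in the definition of $\Psi_m$. By (3.1), $\alpha N(g)\le1+F(g)/\Psi_m$, and so
$$
\mathbf E_gN(g)\le2/\alpha. \tag{4.7}
$$
A seminorm is a supremum of functions $|\langle y,\cdot\rangle|$, and $\mathbf E|\langle y,g\rangle|=\sqrt{2/\pi}\,\|y\|$. Hence $N$ is $(3/\alpha)$-Lipschitz.

The same Gaussian identity and (4.7) give the first inequality below. The second follows directly from (3.1). For every $\pi$,
$$
\sum_h\mathbf E_\pi\big[\mathbf 1\{s_h\in\mathcal S_{m,h}\}\|\phi\|_{\bar\Lambda_h^{-1}}\big]\le\frac3\alpha\bar\Delta(\pi),\qquad
\zeta\sum_h\mathbf P_\pi(s_h\notin\mathcal S_{m,h})\le\bar\Delta(\pi). \tag{4.8}
$$

*Step 3: comparison of the error with the perturbation.* Put $X_h=\tfrac12\mathbf 1_{A_h}\bar\Lambda_h^{1/2}e_h$. Given $\mathcal F_h$, this is a sum of independent centered vectors of norm at most $2HD^{-2}\le1/D$. By Lemma 4(b), its conditional covariance is at most
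$$
\tfrac14\mathbf 1_{A_h}\bar\Lambda_h^{1/2}\Gamma_h^{-1}\bar\Lambda_h^{1/2}\preceq I.
$$
Let $f$ be an $\mathcal F_0$-measurable convex $1$-Lipschitz function on $\mathbb R^{dH}$. Each function
$$
x_h\longmapsto\mathbf E_gf(X_1,\dots,X_{h-1},x_h,4g_{h+1},\dots,4g_H)
$$
is convex, $1$-Lipschitz and $\mathcal F_h$-measurable. Applying Lemma 3 conditionally for $h=H,\dots,1$ gives
$$
\mathbf E[f(X)\mid\mathcal F_0]\le\mathbf E_gf(4g)+Hd^{3/2}e^{-D^2/2}. \tag{4.9}
$$

Choose $f(x)=(\alpha N(x)/3-3-20\sqrt L)_+$. The function $g\mapsto\alpha N(4g)/3$ is $4$-Lipschitz, and its mean is at most $8/3$ by (4.7). Gaussian concentration yields $\mathbf E_gf(4g)\le6e^{-25L/2}$. By (4.9) and Markov's inequality, $f(X)\le1$ outside probability $K^{-6}$. On that event,
$$
N(X)\le72\sqrt L/\alpha=72/\sqrt{C_0}. \tag{4.10}
$$

*Step 4: conclusion.* By Lemma 5, the events $A_h$, (4.6) and (4.10) all hold on $G$ outside probability $(2H+1)K^{-6}\le K^{-4}$. Then $e_h=2\bar\Lambda_h^{-1/2}X_h$ and $\|\phi\|_{\Gamma_h^{-1}}\le2\|\phi\|_{\bar\Lambda_h^{-1}}$. Using (4.8), for every $\pi$,
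$$
\sum_h\mathbf E_\pi\,\mathrm{err}_h\le\Big(2N(X)+\frac{12}\alpha+\frac1{10}\Big)\bar\Delta(\pi)\le\frac15\bar\Delta(\pi),
$$
because $C_0$ is large. ∎

**Proof of Theorem 2.** Fix round $k$ of epoch $m$, and define
$$
B_k=\sum_h\mathbf E_{\pi_k}\Big[\mathbf 1\{\omega_{k,h}(s_h)\le\tau\}\,|\langle\phi(s_h,a_h),z_{k,h}\rangle|+6H\,\mathbf 1\{\omega_{k,h}(s_h)>\tau\}\Big].
$$
Call the round *good* if three conditions hold:

- $G$ occurs;
- the conclusion of Theorem 1 holds for epoch $m-1$;
- the bounds of Lemma 2 hold for $\mathcal D_{k,h}$ and $\mathcal V_{m-1,h+1}$, for every $h$.

These classes are fixed before epoch $m$ begins. So the probability that $G$ occurs and the round is not good is at most $K^{-3}$. We first show that in a good round
$$
F_k+\tfrac35\Delta(\pi_k)\le\tfrac25\Psi_{m-1}+B_k. \tag{4.11}
$$
Below, $\mathrm{err}_h$ denotes the functions supplied by Theorem 1 for epoch $m-1$.

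*Step 1: the computed values belong to the classes.* We show by backward induction that $V_h\in\mathcal V_{m-1,h}$ and $V_h\ge V_h^*-(H-h+1)\zeta$. Assume this at step $h+1$. Whenever $\omega_{k,h}(s)<2\tau$,
$$
\big|Q_h-|\langle\phi,z_{k,h}\rangle|-r_h-P_hV_{h+1}\big|(s,a)\le\mathrm{err}_h(s,a)\le\zeta. \tag{4.12}
$$
For $s\in\mathcal S_{m-1,h}$, this is Theorem 1(a). For other $s$, Lemma 2, (4.3) and (4.4) bound the left side by $2d\tau D\le\zeta/10$.

By (2.1), at every state,
$$
\min\{\bar V_h,\max_aQ_h\}\le V_h\le\bar V_h,\qquad\text{and }V_h=\bar V_h\text{ if }\omega_{k,h}\ge2\tau. \tag{4.13}
$$
Lemma 4(a) gives $\bar V_h\ge V_h^*+(H-h+1)\zeta$. With (4.12) and (4.13), this proves $V_h\ge V_h^*-(H-h+1)\zeta$. Condition (3.2) then follows from Lemma 4(a). The parameters of $V_h$ have norm at most $K^4$, so $V_h\in\mathcal V_{m-1,h}$.

*Step 2: a lower bound for $V_1$.* Let $c_h$ be the functions defining $F_k$. For any policy $\pi$, let $W_h^\pi$ be its value under the rewards $r_h+c_h-\mathrm{err}_h$. Since $c_h\le\zeta$, we have $W_h^\pi\le\bar V_h$. Backward induction with (4.12) and (4.13) gives $V_h\ge W_h^\pi$. By Theorem 1(b),
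$$
\int V_1\,d\nu-J^*\ge\sum_h\mathbf E_\pi c_h-\tfrac75\Delta(\pi)-\tfrac15\Psi_{m-1}.
$$
Taking the supremum over $\pi$ gives
$$
\int V_1\,d\nu-J^*\ge F_k-\tfrac15\Psi_{m-1}. \tag{4.14}
$$

*Step 3: an upper bound for $V_1$.* Let $a=\pi_{k,h}(s)$. If $\omega_{k,h}(s)\le\tau$, then $V_h(s)\le Q_h(s,a)$ and (4.12) applies. Otherwise $V_h(s)-r_h(s,a)-P_hV_{h+1}(s,a)\le6H$, since both value functions are bounded by $3H$. Telescoping along $\pi_k$ and using Theorem 1(b),
$$
\int V_1\,d\nu-J^*\le-\Delta(\pi_k)+\tfrac15\{2\Delta(\pi_k)+\Psi_{m-1}\}+B_k.
$$
Together with (4.14), this proves (4.11).

*Step 4: the sum of the $B_k$.* Put $b_m=\mathbf E[\mathbf 1_G\sum_kB_k]$. We may replace each expectation under $\pi_k$ by its realized value in the design episode. Let $x_{k,h}$ be the weighted feature observed there.

If $\omega_{k,h}(s_h)>\tau$, the choice of action gives $\|x_{k,h}\|^2_{\Lambda_{k,h}^{-1}}>\tau^2D^{-6}=D^{-14}$. By Lemma 1(a), this happens at most $CdLD^{14}$ times for each $h$. These visits contribute at most $D^{16}$ to $b_m$.

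At every other visit,
$$
|\langle\phi,z_{k,h}\rangle|\le\alpha\,\|g_{k,h}\|\,\sigma_h(s_h,a_h)\,\|x_{k,h}\|_{\Lambda_{k,h}^{-1}}.
$$
By (4.2) and Lemma 1(a), $\sum_{k,h}\|x_{k,h}\|^2_{\Lambda_{k,h}^{-1}}\le CHdL$. Lemma 4(c) holds for every policy, and the $g_{k,h}$ are independent of the warm-up. Therefore
$$
\mathbf E\Big[\mathbf 1_G\sum_h\|g_{k,h}\|^2\sigma_h^2(s_h,a_h)\Big]\le\mathbf E\big[\max_h\|g_{k,h}\|^2\big]\;\mathbf E\big[\mathbf 1_GH^2(5+3D^2\varrho)\big]\le C(d+L)H^2.
$$
The Cauchy–Schwarz inequality and $d+L\le2dL$ now give
$$
b_m\le C\alpha\,dL\sqrt{H^3n_m}+D^{16}. \tag{4.15}
$$

*Step 5: summation over epochs.* Put $\psi_m=\mathbf E[\mathbf 1_G\Psi_m]$ and $\rho_m=\mathbf E[\mathbf 1_G\sum_k\Delta(\pi_k)]$. The left side of (4.11) is always at most $2H$. A round that is not good therefore contributes at most $2HK^{-3}\le1/K$ in expectation on $G$. Take expectations in (4.11), apply Lemma 6, and sum over $k$. Since $n_m=2n_{m-1}\le K$, with $n_0=1$,
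$$
n_m\psi_m+\tfrac35\rho_m\le\tfrac45\,n_{m-1}\psi_{m-1}+b_m+3.
$$
Summing over $m$ and using $\psi_0\le1$ gives
$$
\tfrac35\sum_m\rho_m\le1+\sum_m(b_m+3).
$$
There are at most $CL$ epochs, and $\sum_m\sqrt{n_m}\le C\sqrt K$. Each policy is played twice. The warm-up costs at most $HD^8$, and $G^c$ contributes at most $HK\cdot K^{-4}$. By (4.15),
$$
\mathbf E\,\mathrm{Reg}_K\le C\sqrt{C_0}\;d\sqrt{H^3K}\,L^{3/2}+CD^{17}.
$$
Since $C_0$ is an absolute constant, this is the asserted bound.

*Step 6: computation.* A maximum of $\langle\phi(s,a),w\rangle+\|A\phi(s,a)\|_\infty$ over $a$ is found by calling (1.2) at the $2d$ vectors obtained by adding each row of $A$ to $w$ and subtracting it from $w$. Maximizing $Q_h(s,\cdot)$ takes two calls. Thus $O(d)$ calls evaluate $U_h$, $\hat V_h$, $\omega_{k,h}$, membership in $\mathcal S_{m-1,h}$, the value $V_h$ and the policy at any one state.

Each planning pass needs these quantities only at the $O(HK)$ stored states, and there are at most $K$ passes. The remaining work consists of sums, inverses and square roots of $d\times d$ matrices, and Gaussian sampling. ∎

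## 5. Conclusion

In linear MDPs with identically distributed initial states, linear optimization over the actions suffices to attain the minimax regret in polynomial time, up to logarithms and an additive term that is polylogarithmic in $K$. The extra factor $\sqrt d$ in earlier bounds for randomized value iteration disappears when the perturbation is compared with the law of the estimation error under a replayed design. The result concerns a modified algorithm and gives no guarantee for randomized least squares value iteration in its original form. Reducing the additive term, and removing the need to execute each policy twice, are natural further questions.

## References

- Abbasi-Yadkori, Y., Pál, D. and Szepesvári, C. (2011). Improved algorithms for linear stochastic bandits. *NeurIPS*.
- Abeille, M., Janz, D. and Pike-Burke, C. (2025). When and why randomised exploration works (in linear bandits). *ALT*.
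- Abeille, M. and Lazaric, A. (2017). Linear Thompson sampling revisited. *AISTATS*.
- Agarwal, A., Jin, Y. and Zhang, T. (2023). VOQL: Towards optimal regret in model-free RL with nonlinear function approximation. *COLT*.
- Agrawal, S. and Goyal, N. (2013). Thompson sampling for contextual bandits with linear payoffs. *ICML*.
- Auer, P. (2002). Using confidence bounds for exploitation-exploration trade-offs. *J. Mach. Learn. Res.* 3.
- Azar, M. G., Osband, I. and Munos, R. (2017). Minimax regret bounds for reinforcement learning. *ICML*.
- Dani, V., Hayes, T. and Kakade, S. (2008). Stochastic linear optimization under bandit feedback. *COLT*.
- Dann, C., Mohri, M., Zhang, T. and Zimmert, J. (2021). A provably efficient model-free posterior sampling method for episodic reinforcement learning. *NeurIPS*.
- Das, D. and Das, P. (2020). On second order correctness of bootstrap in logistic regression. arXiv preprint.
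- *Efficient randomized sampling for linear bandits with optimal minimax regret.* arXiv:2612.40460.
- Hanna, O., Yang, L. and Fragouli, C. (2023). Efficient batched algorithm for contextual linear bandits with large action space via soft elimination. *NeurIPS*.
- He, J., Zhao, H., Zhou, D. and Gu, Q. (2023). Nearly minimax optimal reinforcement learning for linear Markov decision processes. *ICML*. arXiv:2212.06132.
- Ishfaq, H. et al. (2021). Randomized exploration for reinforcement learning with general value function approximation. *ICML*.
- Ishfaq, H. et al. (2024). More efficient randomized exploration for reinforcement learning via approximate sampling. arXiv:2406.12241.
- Jin, C., Yang, Z., Wang, Z. and Jordan, M. I. (2020). Provably efficient reinforcement learning with linear function approximation. *COLT*. arXiv:1907.05388.
- Katz-Samuels, J., Jain, L., Karnin, Z. and Jamieson, K. (2020). An empirical process approach to the union bound: Practical algorithms for combinatorial and linear bandits. *NeurIPS*.
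- Kitamura, T., Liu, S. and Szepesvári, C. (2026). Randomized exploration for linear bandits via absolute perturbations. arXiv:2606.28616.
- Ledoux, M. and Talagrand, M. (1991). *Probability in Banach Spaces*. Springer.
- Osband, I., Van Roy, B. and Wen, Z. (2016). Generalization and exploration via randomized value functions. *ICML*.
- Sherman, U., Cohen, A., Koren, T. and Mansour, Y. (2024). Rate-optimal policy optimization for linear Markov decision processes. *ICML*.
- Tropp, J. A. (2012). User-friendly tail bounds for sums of random matrices. *Found. Comput. Math.* 12.
- Wagenmaker, A., Katz-Samuels, J. and Jamieson, K. (2021). Experimental design for regret minimization in linear bandits. *AISTATS*.
- Wang, R., Du, S., Yang, L. and Salakhutdinov, R. (2020). On reward-free reinforcement learning with linear function approximation. *NeurIPS*.
- Wu, C. F. J. (1986). Jackknife, bootstrap and other resampling methods in regression analysis. *Ann. Statist.* 14.
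- Zanette, A., Brandfonbrener, D., Brunskill, E., Pirotta, M. and Lazaric, A. (2020). Frequentist regret bounds for randomized least-squares value iteration. *AISTATS*. arXiv:1911.00567.
- Zhou, D., Gu, Q. and Szepesvári, C. (2021). Nearly minimax optimal reinforcement learning for linear mixture Markov decision processes. *COLT*. arXiv:2012.08507.
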